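\documentclass[11pt,oneside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ot{\otimes}
\newcommand\one{\mathbf 1}

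\newcommand\drawthrough[2]{\draw (#1,4) .. controls (#1,1) and (#2,3) .. (#2,0);}
\newcommand\drawcap[3]{\draw (#1,0) .. controls (#1,#3) and (#2,#3) .. (#2,0);}
\newcommand\drawcup[3]{\draw (#1,4) .. controls (#1,#3) and (#2,#3) .. (#2,4);}
\newcommand\drawlabels[1]{%
\foreach \px/\lab in {1/0,2/1,3/2,4/1,5/0}
  {\node[above] at (\px,4) {\scriptsize$\lab$};}
\foreach \px/\lab in {0/0,1/1,2/2,3/3,4/2,5/1,6/0}
  {\node[below] at (\px,0) {\scriptsize$\lab$};}
\node at (-1.4,2) {$#1=$};}

\title{A direct construction of an abelian envelope without the quotient property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake--Gruber--Heidersdorf proved that the universal pseudo-tensor category on one object has an abelian envelope, and that it is the category of tilting objects for a lower finite highest weight structure on this envelope. We give a direct proof, valid over any field. The envelope is the heart of an explicit $t$-structure on a homotopy category of diagrams, and its universal property comes from one telescoping sum. Neither Ringel duality nor the structure theory of continuants is needed.
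\end{abstract}

\maketitle

\section{Introduction}

Rigid monoidal categories given by generators and relations are rarely abelian. Adjoining direct sums and summands turns them into \emph{pseudo-tensor categories}, provided the unit has only scalar endomorphisms. One then looks for an \emph{abelian envelope}: a tensor category which contains the given category fully, and through which all its faithful monoidal functors to tensor categories factor exactly and uniquely.

Several existence criteria are known, see \cite{Cou,BEO,CEOP}. They produce envelopes with the \emph{quotient property}, in which each object is covered by an object of the original category, and \cite[Conjecture~2.2.2]{CEOP} predicted that there are no others. The universal pseudo-tensor category $\cA$ on one object has no envelope of this kind \cite[Example~3.2.6]{CEOP}. The conjecture is therefore refuted by the following theorem, which Flake--Gruber--Heidersdorf \cite{FGH} proved over algebraically closed fields.

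\begin{introtheorem}\label{intro-a}
Over any field, $\cA$ has an abelian envelope $\cB$. The category $\cB$ is a lower finite highest weight category, and its tilting objects are exactly the objects of $\cA$.
\end{introtheorem}

The proof in \cite{FGH}, the only earlier one known to us, has two stages. First, a triangular structure in the sense of \cite{SS} and an exactness property of Day convolution allow one to apply monoidal Ringel duality \cite{FG}, which builds on the semi-infinite Ringel duality of \cite{BS}. This produces $\cB$. Second, the standard objects are traced through the duality and identified with explicit complexes $\Delta(w)$, which are tensor products of the \emph{continuants} of \cite{DKS,CE}. The results \cite[Proposition~2.2.5, Theorem~4.2.3]{CE}, combined with a study of the quotients of tilting objects in $\cB$, then yield the following statement and with it the universal property.

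\begin{introtheorem}[Theorem~\ref{thm:exact}]\label{intro-b}
A faithful linear monoidal functor from $\cA$ to a tensor category sends each $\Delta(w)$ to a complex with cohomology only in degree $0$.
\end{introtheorem}

We reverse this order. In Section~\ref{sec:continuants} we prove Theorem~\ref{intro-b} from the definition of $\cA$, before any envelope is available. The new ingredient is an alternating sum of $n$ planar diagrams (Lemma~\ref{lem:key}), which we use twice. Inside $\cA$, it produces a sequence of non-zero morphisms. Inside the target category, it shows that these morphisms annihilate the higher cohomology of the continuants.

In Section~\ref{sec:envelope} we use the complexes $\Delta(w)$ to \emph{define} $\cB$. One sees on the diagram basis that they are orthogonal to their duals. From there, the usual arguments for exceptional collections give a $t$-structure with highest weight heart, and we write these arguments out. Thus we use no triangular categories, Day convolution or Ringel duality, and no result of \cite{CE,FG,FGH}. Apart from the diagram basis of $\cA$, the outside input is the general facts listed in the conventions below.

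Several ideas are borrowed. The complexes $\Delta(w)$ appear in \cite[Remark~3.9]{FGH}. Testing faithfulness on a morphism into a continuant, and extending a functor by applying it termwise, are as in \cite[Section~2]{FGH}. (The general criterion for abelian envelopes given there is not needed, and we do not reprove it.) Monoidal hearts in homotopy categories are the method behind \cite{FG}. The $t$-structure of an exceptional collection comes from \cite[\S1.4]{BBD} and \cite[\S2.1]{Bez}, and the construction of projectives by universal extensions from \cite{DR}; see \cite{BB} for a general criterion for such hearts to be highest weight.

\subsection*{Conventions}
We work over an arbitrary field $\kk$ and use the terminology of \cite{CEOP}. A pseudo-tensor category is an essentially small, additive, idempotent complete, linear rigid monoidal category with $\operatorname{End}(\one)=\kk$. It is a tensor category if it is abelian. A fully faithful linear monoidal functor $\cA\to\cB$ to a tensor category is an abelian envelope if, for each tensor category $\cT$, restriction is an equivalence from exact linear monoidal functors $\cB\to\cT$ to faithful linear monoidal functors $\cA\to\cT$.

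In a tensor category, $\ot$ is biexact and $\one$ is simple \cite[Section~1]{CEOP}. Hence $\ev\colon Y^*\ot Y\to\one$ is an epimorphism for $Y\ne0$. It follows that tensor products of non-zero objects, and so of non-zero morphisms, are non-zero, and that exact linear monoidal functors between tensor categories are faithful.

Complexes are cohomologically indexed, and $\sigma_{\ge a},\sigma_{\le a}$ are the stupid truncations. In a triangulated category, we put $\Hom^\bullet(C,C')=\bigoplus_i\Hom(C,C'[i])$. We write $\cS*\cS'$ for the class of objects $C$ in exact triangles $S\to C\to S'\to$ with $S\in\cS$ and $S'\in\cS'$, and $\langle\cS\rangle$ for the closure of $\cS\cup\{0\}$ under extensions. The operation $*$ is associative. The heart of a $t$-structure is abelian, and its short exact sequences correspond to the exact triangles with all three terms in the heart \cite[\S\S1.2--1.3]{BBD}.

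Let $\cC$ be a finite length linear abelian category with finite-dimensional $\Hom$-spaces, whose simple objects $L(w)$ are indexed by a lower finite poset. For a lower set $\Gamma$, let $\cC_\Gamma$ be the Serre subcategory generated by the $L(w)$ with $w\in\Gamma$. Then $\cC$ is a \emph{lower finite highest weight category} \cite{BS} if, for all finite lower sets $\Gamma$ and all $w\in\Gamma$:
\begin{itemize}
\item $L(w)$ has a projective cover $\Delta(w)$ in $\cC_{\le w}$, and $\operatorname{End}(\Delta(w))=\kk$;
\item $\Delta(w)$ is the quotient of a projective object of $\cC_\Gamma$ by a subobject filtered by objects $\Delta(v)$ with $v>w$.
\end{itemize}
The $\Delta(w)$ are the standard objects, and the injective hulls $\nabla(w)$ of $L(w)$ in $\cC_{\le w}$ are the costandard objects. Tilting objects are those with filtrations of both kinds. They are closed under finite direct sums and summands \cite{Ri}.

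\section{Continuants and faithful functors}\label{sec:continuants}

Let $\Lambda$ be the set of \emph{words}, that is, finite sequences of integers. The free rigid monoidal linear category $\cP$ on an object $X_0$ has objects $X_w=X_{w_1}\ot\dots\ot X_{w_r}$ for $w\in\Lambda$, where $X_{i+1}=X_i^*$. The space $\Hom(X_v,X_w)$ has a basis of \emph{diagrams}, see \cite[\S5]{CSV} and \cite[Example~1.1.2]{CEOP}. These are the non-crossing perfect matchings of an upper row of points labeled by $v$ and a lower row labeled by $w$, such that each \emph{cup} (joining two upper points) is labeled $(i+1,i)$ from left to right, each \emph{cap} (joining two lower points) is labeled $(i,i+1)$, and each through-strand joins equal labels. Composition is stacking, and $\ot$ is juxtaposition.

Adding a constant to all labels is a monoidal automorphism of $\cP$, which we call a \emph{translation}. Left duality rotates diagrams by a half turn and adds $1$ to all labels; we write $X_w^*=X_{w^*}$. Let $\cP^\oplus$ be the additive completion of $\cP$, and let $\cA$ be the idempotent completion of $\cP^\oplus$. The bounded homotopy category $\cK:=K^b(\cP^\oplus)$ is rigid monoidal, and its spaces $\Hom^\bullet$ are finite-dimensional.

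\begin{definition}
A \emph{descent} of a word $w$ is a pair of adjacent positions labeled $(i+1,i)$, and an \emph{ascent} is one labeled $(i,i+1)$. For a set $S$ of disjoint such pairs, let $w\setminus S$ be the word obtained by deleting them. Define $\Delta(w)\in\cK$ by
\[
\Delta(w)^q:=\bigoplus_{S}X_{w\setminus S},
\]
where $S$ runs over the sets of $q$ disjoint descents of $w$. The component of the differential from $S$ to $S\sqcup\{p\}$ is evaluation at $p$, times $(-1)^m$ if $m$ members of $S$ lie to the left of $p$. Set $\nabla(w^*):=\Delta(w)^*$.
\end{definition}

Thus $\nabla(w)^{-q}$ is the sum of the $X_{w\setminus S}$ over the sets $S$ of $q$ disjoint ascents, and its differential consists of signed coevaluations. Since double duality is a translation, both dualities exchange the families $\Delta$ and $\nabla$ up to isomorphism. We have $\Delta(\emptyset)=\one$ and $\Delta(i)=X_i$, and $\Delta(n-1,\dots,0)$ is the $n$-th continuant of $X_0$. For continuants, the next triangle is \cite[Proposition~2.2.4]{CE}.

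\begin{lemma}\label{lem:triangle}
Let $v,w\in\Lambda$. Suppose that the last letter of $v$ and the first letter of $w$ form a descent $p$ of the concatenation $vw$, and let $v',w'$ be obtained by deleting these letters. Then there is an exact triangle
\[
\Delta(vw)\to\Delta(v)\ot\Delta(w)\to\Delta(v')\ot\Delta(w')\to
\]
whose second map is, in degree $0$ and up to sign, evaluation at $p$. In all other cases, $\Delta(vw)\cong\Delta(v)\ot\Delta(w)$.
\end{lemma}

\begin{proof}
The summands with $p\in S$ form a subcomplex of $\Delta(vw)$ isomorphic to $\Delta(v')\ot\one[-1]\ot\Delta(w')$, with quotient $\Delta(v)\ot\Delta(w)$. In the other cases, each descent of $vw$ lies in $v$ or in $w$.
\end{proof}

For $n\ge0$, consider the ascending and descending products
\[
A_n:=X_0\ot X_1\ot\dots\ot X_{n-1},\qquad D_n:=X_{n-1}\ot\dots\ot X_1\ot X_0 .
\]
Let $e_j$ denote evaluation on the $j$-th and $(j+1)$-st factors of a descending product. We call a morphism to $D_n$ \emph{closed} if it is killed by all $e_j$. Dually, a morphism from $A_n$ is \emph{coclosed} if it kills all coevaluations into two adjacent factors. We use the same notation and terms after applying a linear monoidal functor.

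The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Fix a linear monoidal functor $\cP\to\cC$ and $n\ge1$. Let $h\colon A_n\to Z$ be a coclosed and $y\colon Y\to D_{n-1}$ a closed morphism in $\cC$. Then there is a morphism $t\colon A_n\ot Y\to Z\ot D_{n+1}$ which factors through $A_n\ot D_{n-1}$ and satisfies
\[
(\id_Z\ot e_1)\,t=h\ot y,\qquad(\id_Z\ot e_j)\,t=0\quad\text{for }2\le j\le n .
\]
\end{lemma}

\begin{proof}
For $1\le k\le n$, let $x_k\colon A_n\ot D_{n-1}\to A_n\ot D_{n+1}$ be the following diagram. The last $k-1$ points of the upper $A_n$ are joined to the first $k-1$ points of $D_{n-1}$ by nested cups. The last $k$ points of the lower $A_n$ are joined to the first $k$ points of $D_{n+1}$ by nested caps. The remaining labels read $(0,\dots,n-k,\dots,0)$ in both rows and are joined by through-strands. For $n=3$:
\begin{center}
\begin{tikzpicture}[scale=0.42]
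\begin{scope}
\drawlabels{x_1}
\drawthrough{1}{0}\drawthrough{2}{1}\drawthrough{3}{4}
\drawthrough{4}{5}\drawthrough{5}{6}
\drawcap{2}{3}{0.7}
\end{scope}
\begin{scope}[xshift=11cm]
\drawlabels{x_2}
\drawthrough{1}{0}\drawthrough{2}{5}\drawthrough{5}{6}
\drawcup{3}{4}{3.3}\drawcap{2}{3}{0.7}\drawcap{1}{4}{1.4}
\end{scope}
\begin{scope}[xshift=22cm]
\drawlabels{x_3}
\drawthrough{1}{6}
\drawcup{3}{4}{3.3}\drawcup{2}{5}{2.6}
\drawcap{2}{3}{0.7}\drawcap{1}{4}{1.4}\drawcap{0}{5}{2.1}
\end{scope}
\end{tikzpicture}
\end{center}
Set
\[
t:=(h\ot\id)\,\bigl(x_1-x_2+\dots+(-1)^{n-1}x_n\bigr)\,(\id\ot y).
\]
For $1\le j\le n$, the diagram $(\id_{A_n}\ot e_j)\,x_k$ is of one of three kinds.
\begin{itemize}
\item If $k>j$, then $e_j$ connects two caps. This creates a cap on two adjacent points of $A_n$, which is killed by $h$.
\item If $k<j-1$, then $e_j$ connects two through-strands starting in $D_{n-1}$. This creates a cup on two adjacent points of $D_{n-1}$, which kills $y$.
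\item If $k=j$, then $e_j$ straightens the outermost cap into a through-strand. If $k=j-1$, it adds an outermost cup. Both give the same diagram: $j-1$ nested cups and $j-1$ nested caps at the right end of $A_n$, and through-strands elsewhere.
\end{itemize}
For $j\ge2$, the two terms of the third kind cancel. For $j=1$, there is only one such term, and it is the identity of $A_n\ot D_{n-1}$.
\end{proof}

We first apply the lemma with $\cC=\cP$.

\begin{lemma}\label{lem:nonzero}
For each $n\ge1$, the category $\cP$ contains a non-zero closed morphism $g\colon Y\to D_n$ and a non-zero coclosed morphism $h\colon A_n\to Z$.
\end{lemma}

\begin{proof}
Given $g$, we obtain $h$ by translating $g^*$. For $n=1$, take $g=\id$. Suppose $g$ and $h$ are given for $n$. The morphism $y:=e_1(\id_{X_n}\ot g)\colon X_n\ot Y\to D_{n-1}$ is closed, since evaluations at disjoint pairs commute. With $t$ as in Lemma~\ref{lem:key}, the morphism
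\[
h\ot\id_{X_n}\ot g-t\colon\ A_n\ot X_n\ot Y\to Z\ot D_{n+1}
\]
is killed by $\id_Z\ot e_j$ for all $1\le j\le n$.

This morphism is non-zero. Indeed, the labels allow no cups on $A_n$ and no caps on $D_n$, so $h\ot\id\ot g$ is a non-zero combination of diagrams with $2n+1$ through-strands, whereas $t$ factors through a word of length $2n-1$. By adjunction, we obtain a non-zero closed morphism $Z^*\ot A_n\ot X_n\ot Y\to D_{n+1}$.
\end{proof}

We now apply it in the target of a faithful functor.

\begin{theorem}\label{thm:exact}
Let $F\colon\cP\to\cT$ be a faithful linear monoidal functor to a tensor category. For all $w\in\Lambda$, the complexes $F\Delta(w)$ and $F\nabla(w)$ have cohomology only in degree $0$.
\end{theorem}

\begin{proof}
As duality in $\cT$ is exact, it is enough to treat $\Delta(w)$. We use induction on the length of $w$, for all $F$ at once; lengths $0$ and $1$ are clear. If two adjacent positions of $w$ do not form a descent, the claim follows from Lemma~\ref{lem:triangle} and biexactness of $\ot$. After composing $F$ with a translation, we may therefore assume $w=(n,\dots,0)$ with $n\ge1$.

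Put $K_m:=H^0F\Delta(m-1,\dots,0)=\bigcap_j\ker F(e_j)\subset F(D_m)$. By induction and the triangle
\[
\Delta(w)\to X_n\ot\Delta(n-1,\dots,0)\to\Delta(n-2,\dots,0)\to,
\]
we only have to show that the map $e\colon F(X_n)\ot K_n\to K_{n-1}$ induced by $e_1$ is an epimorphism. Let $\pi\colon K_{n-1}\to Q$ be its cokernel.

Take $h\colon A_n\to Z$ from Lemma~\ref{lem:nonzero}, and apply Lemma~\ref{lem:key} to $F(h)$ and the inclusion $K_{n-1}\to F(D_{n-1})$. The equations for $j\ge2$ say that $t$ lands in $F(Z)\ot F(X_n)\ot K_n$. The equation for $j=1$ then says that $F(h)\ot\id_{K_{n-1}}$ factors through $\id_{F(Z)}\ot e$. Hence $F(h)\ot\pi=0$. But $F(h)\ne0$ by faithfulness, so $\pi=0$.
\end{proof}

\section{The abelian envelope}\label{sec:envelope}

Write $v\le w$ if $v$ arises from $w$ by successively deleting ascents or descents. This partial order on $\Lambda$ is lower finite, and it is compatible with concatenation and with $w\mapsto w^*$.

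\begin{lemma}\label{lem:hom}
Let $v,w\in\Lambda$.
\begin{enumerate}
\item[(a)] $\Hom^\bullet(\Delta(v),\nabla(w))$ is $\kk$, in degree $0$, if $v=w$, and is zero otherwise.
\item[(b)] $\Delta(v)\ot\Delta(w)\in\Delta(vw)*\langle\Delta(u):u<vw\rangle$.
\item[(c)] $X_w\in\Delta(w)*\langle\Delta(u):u<w\rangle$ and $X_w\in\langle\nabla(u):u<w\rangle*\nabla(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a cup or cap \emph{short} if it joins adjacent points. A diagram $X_{v\setminus S}\to X_{w\setminus S'}$ amounts to a diagram $X_v\to X_w$ having short cups at $S$ and short caps at $S'$. So the $\Hom$-complex has a basis consisting of diagrams $f\colon X_v\to X_w$ with some of their short arcs marked. The differential is a signed sum over all ways of removing one mark. In particular, the complex is a direct sum over the diagrams $f$. If $f$ has a short arc, then its summand is the cone of an isomorphism, given by unmarking that arc, and so is acyclic. By planarity, the only diagrams without short arcs are the identities.

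Part (b) follows from Lemma~\ref{lem:triangle} by induction on the length. It implies the first half of (c), because $X_w=\Delta(w_1)\ot\dots\ot\Delta(w_r)$. The second half is dual.
\end{proof}

Let $\Gamma\subset\Lambda$ be a finite lower set. By (c), the three families $X_w$, $\Delta(w)$ and $\nabla(w)$, for $w\in\Gamma$, generate the same triangulated subcategory $\cK_\Gamma$, and $\cK$ is the directed union of these subcategories. By (a),
\begin{equation}\label{eq:orth}
\Hom^\bullet(\Delta(v),\cK_\Gamma)=0=\Hom^\bullet(\cK_\Gamma,\nabla(v))\qquad\text{for }v\notin\Gamma .
\end{equation}
Together with (c), this gives
\begin{equation}\label{eq:exc}
\Hom^\bullet(\Delta(w),\Delta(w))\cong\Hom^\bullet(\Delta(w),X_w)\cong\Hom^\bullet(\Delta(w),\nabla(w))=\kk ,
\end{equation}
and dually for $\nabla(w)$. Thus $\Delta$ and $\nabla$ are dual exceptional collections.

\begin{definition}
Let $\cB:=\cK^{\le0}\cap\cK^{\ge0}$, where
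\[
\cK^{\le0}:=\langle\Delta(w)[i]:w\in\Lambda,\ i\ge0\rangle,\qquad
\cK^{\ge0}:=\langle\nabla(w)[i]:w\in\Lambda,\ i\le0\rangle .
\]
Define $\cK_\Gamma^{\le0}$ and $\cK_\Gamma^{\ge0}$ in the same way, using only $w\in\Gamma$.
\end{definition}

\begin{proposition}\label{prop:heart}
These pairs are $t$-structures on $\cK$ and $\cK_\Gamma$. The heart $\cB$ is a tensor category. It contains all $\Delta(w)$ and $\nabla(w)$, and it contains $\cA$ as a full monoidal subcategory.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:hom}(a) gives $\Hom(\cK^{\le0},\cK^{\ge0}[-1])=0$. For the first claim, it remains to prove $\cK_\Gamma=\cK_\Gamma^{\le0}*\cK_\Gamma^{\ge0}[-1]$, which we do by induction on $|\Gamma|$. Let $w\in\Gamma$ be maximal and $\Gamma':=\Gamma\setminus\{w\}$. By \eqref{eq:orth} and \eqref{eq:exc}, there are two semiorthogonal decompositions: each object of $\cK_\Gamma$ lies in $E*\cK_{\Gamma'}$ and in $\cK_{\Gamma'}*N$, for some finite direct sums $E$ and $N$ of shifts of $\Delta(w)$ and $\nabla(w)$, respectively.

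Apply the first decomposition to $C\in\cK_\Gamma$, and let $E'$ collect the summands $\Delta(w)[i]$ of $E$ with $i\ge0$. Then $C\in E'*C'$, where $\Hom(\Delta(w)[i],C')=0$ for $i\ge0$. Apply the second decomposition to $C'$. By \eqref{eq:orth} and Lemma~\ref{lem:hom}(a), the resulting $N$ involves only $\nabla(w)[i]$ with $i<0$. Now $C\in E'*\cK_{\Gamma'}*N$, and the induction hypothesis applies to the middle factor.

By Lemma~\ref{lem:hom}(b), $\cK^{\le0}$ is closed under $\ot$. Both dualities exchange $\cK^{\le0}$ and $\cK^{\ge0}$. Hence the abelian category $\cB$ is closed under tensor products and duals. By Lemma~\ref{lem:hom}(c), it contains $\cP^\oplus$. So it is a tensor category, and we identify $\cA$ with the full subcategory of summands of objects of $\cP^\oplus$. Finally, $\Delta(w)$ is a complex in non-negative degrees with terms in $\cB$, so it lies in $\cK^{\ge0}$ and hence in $\cB$. By duality, so does $\nabla(w)$.
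\end{proof}

\begin{theorem}\label{thm:envelope}
The category $\cB$ is an abelian envelope of $\cA$.
\end{theorem}

\begin{proof}
Let $F\colon\cA\to\cT$ be faithful, linear and monoidal, with $\cT$ a tensor category, and apply it termwise to complexes. By Theorem~\ref{thm:exact}, we have $H^iF(C)=0$ for $C\in\cK^{\le0}$ and $i>0$, and for $C\in\cK^{\ge0}$ and $i<0$. So for $M\in\cB$, the complex $F(M)$ has cohomology only in degree $0$. The functor $H^0F\colon\cB\to\cT$ is therefore exact, by the long exact sequence, and monoidal, by the K\"unneth isomorphism. It extends $F$ on $\cP^\oplus$ and hence on $\cA$. Thus restriction is essentially surjective.

Each $M\in\cB$ is a complex with terms in $\cA$, so it can also be viewed as a complex $M^\bullet$ in the abelian category $\cB$. Let $\mathcal H^0\colon\cK\to\cB$ be the cohomology functor of the $t$-structure. The long exact sequences of the stupid truncations identify $\mathcal H^0(\sigma_{\ge0}M)$ with $\ker(M^0\to M^1)$, and $M=\mathcal H^0(M)$ with the cokernel of the map from $M^{-1}$ to this kernel. That is, $M\cong H^0(M^\bullet)$, naturally with respect to chain maps.

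Let $G_1,G_2\colon\cB\to\cT$ be exact, linear and monoidal, and let $\alpha\colon G_1|_\cA\to G_2|_\cA$ be a monoidal natural transformation. Since $G_j(M)\cong H^0(G_j(M^\bullet))$, applying $\alpha$ termwise extends it to a natural transformation $\beta\colon G_1\to G_2$. Natural transformations between exact functors which agree on an object agree on its subquotients, and $M$ is a subquotient of $M^0\in\cA$. So $\beta$ is the only extension. For the same reason, the identity $\beta_{M\ot N}=\beta_M\ot\beta_N$ passes from $\cA$ to $\cB$, one variable at a time. Thus restriction is fully faithful.
\end{proof}

The next proposition completes the proof of Theorem~\ref{intro-a}.

\begin{proposition}\label{prop:hw}
$\cB$ is a lower finite highest weight category with weight poset $\Lambda$, standard objects $\Delta(w)$ and costandard objects $\nabla(w)$. Its tilting objects are the objects of $\cA$.
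\end{proposition}

\begin{proof}
For a finite lower set $\Gamma$, let $\cB_\Gamma=\cB\cap\cK_\Gamma$ be the heart of $\cK_\Gamma$. It is closed under kernels, cokernels and extensions in $\cB$.

\emph{Projective objects.} Fix $w\in\Gamma$. Start with $\Delta(w)$, run through the elements $v>w$ of $\Gamma$ in order of increasing length, and at each step replace the current object by its universal extension by copies of $\Delta(v)$. The result $P=P(w)$ maps onto $\Delta(w)$, with kernel filtered by objects $\Delta(v)$ with $v>w$. By \eqref{eq:orth} and \eqref{eq:exc}, $\Ext^1(\Delta(u),\Delta(v))=0$ unless $u<v$. Hence the case $i=1$ of
\[
\Hom(P,\Delta(v)[i])=0\qquad\text{for all }v\in\Gamma,\ i\ge1
\]
holds by construction. For $i\ge2$, use induction on $v$ and the triangle $\Delta(v)\to X_v\to Q\to$ of Lemma~\ref{lem:hom}(c): we have $\Hom(P,Q[i-1])=0$ by induction, and $\Hom(P,X_v[i])=0$ by Lemma~\ref{lem:hom}(a,c).

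As $\cB_\Gamma\subset\cK_\Gamma^{\le0}$, it follows that $\Hom^\bullet(P(w),M)$ is concentrated in degree $0$ for $M\in\cB_\Gamma$. The $P(w)$ generate $\cK_\Gamma$, so their sum is a projective object of $\cB_\Gamma$ with a non-zero map to every non-zero object. Thus $\cB_\Gamma$ is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra.

\emph{Simple objects.} Let $L(w)$ be the image of a non-zero map $\Delta(w)\to\nabla(w)$. A simple object $L$ of $\cB_\Gamma$ is a quotient of some $P(v)$, hence of some $\Delta(w)$ with $w\in\Gamma$. By duality, it also embeds in some $\nabla(u)$. Lemma~\ref{lem:hom}(a) forces $u=w$ and $L\cong L(w)$, and shows that $w$ is determined by $L$. Since each $\Delta(w)$ has a simple quotient, the $L(w)$ with $w\in\Gamma$ list the simple objects of $\cB_\Gamma$ without repetition. So $\cB$ is a finite length category with simple objects $L(w)$, $w\in\Lambda$, and $\cB_\Gamma$ is the Serre subcategory belonging to $\Gamma$.

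For $\Gamma=\{v:v\le w\}$ we have $P(w)=\Delta(w)$, and by \eqref{eq:exc} this is the projective cover of $L(w)$ in $\cB_{\le w}$. Dually, $\nabla(w)$ is the injective hull. This verifies the highest weight axioms.

\emph{Tilting objects.} The objects of $\cA$ are tilting by Lemma~\ref{lem:hom}(c). Conversely, let $T$ be tilting. By Lemma~\ref{lem:hom}(a,c), $\Hom(T,X_v[i])=0=\Hom(X_v[i],T)$ for all $v$ and all $i\ne0$. So $\Hom(T,\sigma_{\le-1}T)=0$, and the map $\sigma_{\ge0}T\to T$ has a section. Also $\Hom(\sigma_{\ge1}T,T)=0$, so this map factors through $T^0$. Hence $T$ is a summand of $T^0\in\cP^\oplus$.
\end{proof}

\begin{remark}
The failure of the quotient property, known from \cite[Example~3.2.6]{CEOP}, can be read off the diagrams as well. Consider the epimorphism $f=\id\ot\ev\colon X_1\ot X_1\ot X_0\to X_1$ in $\cB$. Pulling back $f\ot\id_{X_2}$ along the coevaluation $\one\to X_1\ot X_2$ gives an epimorphism $M\to\one$. If $M$ were a quotient of an object of $\cA$, some composite $u\colon X_w\to M\to\one$ would be non-zero. By adjunction, $u\ot\id_{X_1}=fg$ for some $g\colon X_w\ot X_1\to X_1\ot X_1\ot X_0$. The word $(1,1,0)$ allows no caps, so each diagram in $g$ has three through-strands. Hence the through-strand of a diagram in $fg$ never starts at the last upper point, while in $u\ot\id_{X_1}$ it always does. This contradicts $u\ne0$.
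\end{remark}

\end{document}
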